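\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\Qb}{\bar{Q}}
\newcommand{\Sb}{\bar{S}}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\bd}{{\dot\beta}}
\newcommand{\vev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Bootstrapping Flavor Currents Analytically\\ in 4D $\mathcal{N}=1$ SCFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a second crossing relation for the four-point function of a real
scalar superconformal primary in 4D $\mathcal{N}=1$ superconformal field
theories (SCFTs). It contains no new OPE coefficients. For the zero component
$J$ of a flavor current multiplet we turn it into an exact sum rule with provable
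positivity, and obtain two bounds. If the central charge satisfies $c\ge\frac13$
and there are no higher-spin currents, the $J\times J$ OPE contains an
unprotected multiplet of dimension less than 5. The best bound previously
available on the lightest such multiplet was the numerical value 5.246. If
$J\times J$ has no unprotected scalar multiplet below dimension 4 and no
unprotected vector multiplet below dimension 5, the OPE coefficient of $J$ obeys
$c_J^2\le1/(6c)$. Free chiral multiplets saturate this inequality, and the
crossing relation used in earlier work cannot imply it at any numerical
precision.
\end{abstract}

\tableofcontents

\section{Introduction}

Crossing symmetry and unitarity constrain the spectrum and the operator product
expansion (OPE) of any conformal field theory \cite{RRTV}. In 4D
$\mathcal{N}=1$ SCFTs these constraints were first applied to chiral operators
\cite{PSD}. A flavor symmetry supplies another natural probe, the real scalar $J$
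of dimension two at the bottom of the current multiplet. The superconformal
blocks of $\vev{JJJJ}$ were found in \cite{FIS,BYZ,KLPSD}, and the first
numerical bounds in \cite{BYZ}.

Li, Meltzer and Stergiou \cite{LMS} improved these bounds as part of their study
of mixed correlators. At derivative order $\Lambda=29$ they found that the first
unprotected scalar in $J\times J$ has dimension at most $5.246$. They also
bounded the OPE coefficients $c_J$ of $J$ and $c_V$ of the stress-tensor
multiplet $V$. Their fit gives $c_J\lesssim4.67$ at $\Lambda=29$ and extrapolates
to $3.311$, whereas a free chiral multiplet has $c_J=2$. More recently, Karateev
et al.\ \cite{KKMRV} bounded the 't~Hooft anomaly and the central charge using
the four-point function of a vector current without supersymmetry. They observe
that the supersymmetric bounds remain far from known theories, and suggest
including superdescendants as external operators.

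Superdescendant correlators are known to add information in two dimensions
\cite{CLS}. In four dimensions their crossing equations have been derived for two
chiral and two long multiplets \cite{BSS}; see also \cite{Ramirez}. We are not
aware of corresponding results for four real multiplets. Here we show that part
of this information takes a simple form when the operators lie on a line. It
becomes one extra crossing relation, built from ordinary scalar conformal blocks.

Our main result is an analytic bound that follows from this relation. Let
$\Delta_+$ be the lowest dimension of an even-spin superconformal primary in
$J\times J$, leaving out the identity and the flavor current multiplets. Let
$\Delta_1$ be the lowest dimension of a long spin-one multiplet in the same OPE.
We prove that in any unitary theory, for $0\le\delta\le1$,
\begin{equation}\label{main}
\Delta_+\ge4+\delta\ \text{ and }\ \Delta_1\ge5
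\quad\Longrightarrow\quad
8\delta+(15+4\delta)\,c_J^2\le(225+12\delta)\,c_V^2\,.
\end{equation}
As in \cite{LMS}, $c_V^2=1/(90c)$ when the stress tensor is unique. Setting
$\delta=1$ shows that $\min(\Delta_+,\Delta_1)<5$ whenever $c>\frac{79}{240}$.
This range includes the smallest central charge, $c=\frac{683}{2000}$, found in
the survey of interacting SCFTs in \cite{CMNS}. Setting $\delta=0$ gives the
sharp bound $c_J^2\le1/(6c)$.

These statements have a more limited scope than the numerical ones in two
respects. The bound 5 applies to the lightest multiplet of any spin, and the
bound on $c_J$ requires the two gaps. We do not improve the bound on the scalar
gap alone, or the bounds on $c_J$ and $c_V$ that hold with no assumptions.

Section~\ref{sec:blocks} derives the Ward identity on which everything rests,
and section~\ref{sec:linear} specializes to the current multiplet.
Section~\ref{sec:cross} contains the new crossing relation and
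section~\ref{sec:bounds} the bounds. The functionals are constructed in
appendix~\ref{app:func}, and their positivity is proved in
appendix~\ref{app:pos}. No numerical computation is used.

\section{Four-point functions and superconformal blocks on a line}
\label{sec:blocks}

We normalize the algebra so that
\begin{equation}
\{Q_\alpha,\Qb_\ad\}=P_{\alpha\ad}\,,\qquad
[S^\alpha,P_{\beta\bd}]=\delta^\alpha_\beta\,\Qb_\bd\,,\qquad
[\Sb^\ad,P_{\beta\bd}]=\delta^\ad_\bd\,Q_\beta\,,
\end{equation}
with $P_{\alpha\ad}$ acting on local operators as
$\partial/\partial x^{\alpha\ad}$. The quadratic Casimir of the superconformal
algebra \cite{FKKLPS,BEMP} can then be written as
\begin{equation}\label{cas}
\mathcal{C}=C-\tfrac34r^2+4\hat\eta\,,\qquad
\hat\eta=\tfrac12\big(D-Q_\alpha S^\alpha-\Qb_\ad\Sb^\ad\big)\,.
\end{equation}
Here $D$ is the dilatation generator and $r$ is the R-charge. The conformal
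Casimir $C$ equals
$\Delta(\Delta-4)+\frac12j(j+2)+\frac12\bar\jmath(\bar\jmath+2)$ on a primary with
Lorentz spins $(\frac12j,\frac12\bar\jmath)$.

By \eqref{cas}, $\hat\eta$ commutes with the conformal algebra. It therefore takes
a single value $\eta$ on each conformal family within a supermultiplet. On the
family of the superconformal primary $\eta=\frac12\Delta$. This fixes
$\mathcal{C}$, and hence the value of $\eta$ on every other family.

Consider a correlator $W=\vev{\CO_1(x_1)\cdots\CO_n(x_n)}$ of scalar
superconformal primaries. Let $\hat\eta_{ij}$ denote $\hat\eta$ acting on the
product $\CO_i\CO_j$. In the $\CO_i\times\CO_j$ OPE it multiplies each conformal
block by its $\eta$.

We can also evaluate $\hat\eta_{ij}$ directly. On a superconformal primary at $x$,
the generators $S^\alpha$ and $\Sb^\ad$ act as $x^{\alpha\ad}\Qb_\ad$ and
$x^{\alpha\ad}Q_\alpha$. Let a superscript $(i)$ indicate the operator on which a
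generator acts, so that odd generators with different superscripts anticommute.
Then \eqref{cas} gives
\begin{equation}\label{etaij}
2\hat\eta_{ij}W=\big(\Delta_i+\Delta_j+x_{ij}^{\alpha\ad}B^{ij}_{\alpha\ad}\big)W\,,
\qquad
B^{ij}_{\alpha\ad}=Q^{(i)}_\alpha\Qb^{(j)}_\ad+\Qb^{(i)}_\ad Q^{(j)}_\alpha\,.
\end{equation}
The vacuum is annihilated by $Q$ and $\Qb$, so
$\sum_iB^{ij}_{\alpha\ad}W=0$. The term $i=j$ of this sum is
$P^{(j)}_{\alpha\ad}W$.

Now put all the points on a line,
$x_i^{\alpha\ad}=x_i\,n^{\alpha\ad}$, and contract the sum with $n^{\alpha\ad}$.
Each term with $i\ne j$ is then determined by \eqref{etaij}, and we obtain
\begin{equation}\label{KZ}
\frac{\partial W}{\partial x_j}
=\sum_{i\ne j}\frac{2\hat\eta_{ij}-\Delta_i-\Delta_j}{x_j-x_i}\,W\,.
\end{equation}
This has the form of a Knizhnik--Zamolodchikov equation. For $n=2$ only the
identity is exchanged, $\hat\eta_{12}W=0$, and \eqref{KZ} reproduces the
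two-point function. The super-Casimir has also been used to derive Ward
identities on half-BPS line defects \cite{Bliard}.

\section{Four-point functions with linear multiplets}\label{sec:linear}

The multiplets that contribute to $J\times J$ were classified in
\cite{FIS,BYZ}. The exchanged conformal primaries have even spin $\ell$. Apart
from the identity, which has $\eta=0$, they are of five kinds. We list them by
their own dimension $\Delta$ and spin $\ell$, with $\eta$ computed from
\eqref{cas}.
\begin{center}
\begin{tabular}{lll}
\hline
conformal primary & range & $\eta$\\
\hline
superconformal primary & $\Delta\ge\ell+2$ & $\frac12\Delta$\\[2pt]
$Q^2\Qb^2$ descendant of a spin-$\ell$ primary & $\Delta>\ell+4$
 & $2-\frac12\Delta$\\[2pt]
$Q\Qb$ descendant of a spin-$(\ell-1)$ primary & $\Delta\ge\ell+2$, $\ell\ge2$
 & $\frac12(1-\ell)$\\[2pt]
$Q\Qb$ descendant of a spin-$(\ell+1)$ primary & $\Delta>\ell+4$
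 & $\frac12(\ell+3)$\\[2pt]
$Q\Qb$ descendant of a $(\frac{\ell\pm1}2,\frac{\ell\mp1}2)$ primary
 & $\Delta\ge\ell+4$, $\ell\ge2$ & $1$\\[2pt]
\hline
\end{tabular}
\end{center}
The last row includes the short multiplets into which these representations split
at $\Delta=\ell+4$. They have the same Casimir, so also $\eta=1$. As an example of
the computation, in the third row
\begin{equation}
4\eta=(\Delta-1)(\Delta-3)+(\ell-1)(\ell+1)-\Delta(\Delta-4)-\ell(\ell+2)=2-2\ell\,.
\end{equation}
In every row $-\Delta\le\eta\le\frac12\Delta$.

We use the blocks of \cite{LMS}, restricted to the line. They behave as
$g_{\Delta,\ell}(z)\approx(\ell+1)z^\Delta$ at small $z$. Two contributions are
special.
\begin{itemize}
\item Flavor current multiplets have $\eta=1$ and block $g_{2,0}=z^2/(1-z)$. We
call their total coefficient $c_J^2$.
\item The stress tensor, as a descendant of $V$, has $\eta=-\frac12$ and block
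$g_{4,2}$. We call its coefficient $c_V^2$.
\end{itemize}

Under the conformal group of the line each block decomposes as
\begin{equation}\label{1d}
g_{\Delta,\ell}(z)=\sum_{n\ge0}b_n\,k_{\Delta+2n}(z)\,,\qquad
k_\Delta(z)=z^\Delta\,{}_2F_1(\Delta,\Delta;2\Delta;z)\,.
\end{equation}
Reflection positivity gives $b_n\ge0$. Only even levels occur because $\ell$ is
even. All terms in \eqref{1d} carry the label $\eta$ of their parent. From now on
sums run over these one-dimensional blocks, with coefficients $a\ge0$.

Suppose that $\Delta_+\ge4+\delta$ and $\Delta_1\ge5$. The table shows that
every term not belonging to the identity, a flavor current or $V$ satisfies one of
\begin{equation}\label{classes}
\text{(a)}\quad\Delta\ge4+\delta\,,\ \ \eta=\tfrac12\Delta\,;\qquad\qquad
\text{(b)}\quad\Delta\ge6\,,\ \ \eta\le\tfrac12\Delta\,.
\end{equation}

\section{Crossing relations}\label{sec:cross}

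Let $R$ be a real scalar superconformal primary, and place four copies of it at
$0,z,1,\infty$. Define
\begin{equation}
\CG(z)=z^{-2\Delta_R}\sum a\,k_\Delta(z)\,,\qquad
\CE(z)=z^{-2\Delta_R}\sum a\,(2\eta-2\Delta_R)\,k_\Delta(z)\,.
\end{equation}
The usual crossing relation is $\CG(z)=\CG(1-z)$.

We apply \eqref{KZ} with $j=2$. The term $i=1$ is $\CE(z)/z$, and the term $i=3$
follows from it by exchanging the first and third operators. The term $i=4$ drops
out as $x_4\to\infty$, since $\hat\eta_{24}W$ is conformally covariant. Thus
\begin{equation}\label{ward}
\CG'(z)=\frac{\CE(z)}{z}-\frac{\CE(1-z)}{1-z}\,.
\end{equation}
Together with the usual relation this gives
\begin{equation}\label{new}
\sum a\,\big[K_{\Delta,\eta}(z)-K_{\Delta,\eta}(1-z)\big]=0\,,\qquad
K_{\Delta,\eta}=\frac{(2\eta-\Delta_R)\,k_\Delta-\frac12zk_\Delta'}{z^{2\Delta_R+1}}\,.
\end{equation}
This is the new crossing relation. It involves the same coefficients as the usual
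one, but it also depends on the position of each operator in its supermultiplet.

For $R=J$ it is convenient to combine both relations into a three-vector
$X=(X_s,X_t,X_u)$, with
\begin{equation}\label{X}
X_s=\frac{(2\eta-4)k_\Delta}{z^4}\,,\quad
X_t=\frac{(1-z)(2\eta k_\Delta-zk_\Delta')}{z^5}\,,\quad
X_u=-\frac{2\eta k_\Delta-z(1-z)k_\Delta'}{z^5}\,.
\end{equation}
We have $\sum aX_s=\CE(z)$ and, by \eqref{ward}, $\sum aX_t=\CE(1-z)$. Also
$X_s+X_t+X_u=-4k_\Delta/z^4$. Let $\mathsf T$ exchange the components $s$ and $t$,
and let $\mathsf S$ exchange $t$ and $u$. Then
\begin{equation}\label{ST}
\sum a\,\big[X(z)-\mathsf TX(1-z)\big]=0\,,\qquad
X\big(\tfrac{z}{z-1}\pm i0\big)=e^{\pm i\pi\Delta}(1-z)^4\,\mathsf SX(z)\,.
\end{equation}
The second equation holds for $0<z<1$. It follows from
$k_\Delta(\frac z{z-1}\pm i0)=e^{\pm i\pi\Delta}k_\Delta(z)$. The single function
$X=k_\Delta/z^4$ also obeys \eqref{ST}, with $\mathsf S=\mathsf T=1$.

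\section{Bounds in theories with global symmetries}\label{sec:bounds}

\subsection{Two sum rules}

In appendix~\ref{app:func} we apply contour functionals to \eqref{ST} and obtain
\begin{equation}\label{rules}
\sum a\,\omega(\Delta,\eta)=0\,,\qquad\sum a\,\alpha(\Delta)=0\,,
\end{equation}
where
\begin{equation}\label{action}
\omega=\frac4{\pi^2}\sin^2\!\frac{\pi\Delta}2\,\vev{u_0-2\eta u_1}_\Delta\,,\qquad
\alpha=\frac4{\pi^2}\sin^2\!\frac{\pi\Delta}2\,\vev{u_\alpha}_\Delta\,,\qquad
\vev{u}_\Delta=\int_0^1\frac{dz}{z^5}\,u(z)\,k_\Delta(z)\,.
\end{equation}
The integrals are defined by analytic continuation in $\Delta$. The kernels are
\begin{align}
u_0&=\frac{60}{z^2}-\frac{150}z+68+72z-60z^2-23z^3+48z^4-15z^5\nonumber\\
&\qquad+(48-72z-36z^2+30z^3)\log z\,,\label{u0}\\
u_1&=\frac{10}{z^2}-\frac{25}z+8+19z-19z^2-8z^3+25z^4-10z^5\nonumber\\
&\qquad+(12-18z-18z^2+12z^3)\log z\,,\label{u1}\\
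u_\alpha&=-\frac{(1+z)(2-5z+2z^2)(1-z+z^2)}{2(1-z)}\log z
-\frac{2+3z-22z^2+3z^3+2z^4}{12}\,.
\end{align}
The functional $\alpha$ uses only the usual crossing relation. It is the
OPE-maximizing functional of \cite{MP2} at external dimension two. The kernel
$u_1$ is Maz\'a\v{c}'s gap functional \cite{Mazac} at external dimension
$\frac52$. The functional $\omega$ depends on the new relation.

At even integer $\Delta$ only a double pole of the integral can cancel the double
zero of the prefactor. The value of the functional is then minus the coefficient
of $z^4\log z$ in the product of the kernel and the block. For the special
contributions this gives:
\begin{equation}\label{values}
\begin{array}{c|ccc}
 &\text{identity}&J&V\\
\text{block}&1&z^2/(1-z)&3z^4+\cdots\\
\hline
\omega&0&12&-180\\
\alpha&-2&-1&3
\end{array}
\end{equation}
In particular, every unitary theory obeys the exact sum rule
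\begin{equation}\label{exact}
15\,c_V^2-c_J^2=\tfrac1{12}{\sum}'a\,\omega(\Delta,\eta)\,,
\end{equation}
where the prime omits the three contributions in \eqref{values}.

In appendix~\ref{app:pos} we prove that, for both classes in \eqref{classes},
\begin{equation}\label{pos}
\omega(\Delta,\eta)\ \ge\ \tfrac{16}5\min(\Delta-4,1)\,\alpha(\Delta)\ \ge\ 0\,.
\end{equation}
Under the hypotheses of \eqref{main}, the combination
$\omega-\frac{16}5\delta\,\alpha$ is therefore nonnegative on every term of the
primed sum. From \eqref{rules} and \eqref{values} we conclude that
\begin{equation}
12c_J^2-180c_V^2+\tfrac{16}5\delta\,\big(2+c_J^2-3c_V^2\big)\le0\,.
\end{equation}
Multiplying by $\frac54$ gives \eqref{main}.

\subsection{Bounds on operator dimensions}

Take $\delta=1$ in \eqref{main}. If $\Delta_+\ge5$ and $\Delta_1\ge5$, then
$237c_V^2\ge8$, which means $c\le\frac{79}{240}$. Hence
\begin{equation}\label{five}
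c>\tfrac{79}{240}\quad\Longrightarrow\quad\min(\Delta_+,\Delta_1)<5\,.
\end{equation}
The multiplet guaranteed by \eqref{five} has spin zero, one or two. It is long,
unless it is the spin-two multiplet of dimension four, which contains a
higher-spin current.

If there is no long vector multiplet below dimension five, we can say more.
Taking $\delta=\Delta_+-4$ when this is positive, we find for $c>\frac{79}{240}$
\begin{equation}\label{gap}
\Delta_1\ge5\quad\Longrightarrow\quad\Delta_+\le4+\frac{75}{240c-4}\,.
\end{equation}
For example, $\Delta_+<4.32$ for all $c\ge1$. The limit of \eqref{gap} as
$c\to\infty$ is optimal, because a generalized free linear multiplet has
$\Delta_+=4$ and $\Delta_1=5$.

\subsection{Bound on the OPE coefficient of $J$}

For $\delta=0$ the condition on $\Delta_+$ restricts only scalars, since unitarity
already imposes it for spin two and higher. So if $J\times J$ has no long scalar
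multiplet below dimension four and no long vector multiplet below dimension five,
\begin{equation}\label{cJ}
c_J^2\le15\,c_V^2=\frac1{6c}\,.
\end{equation}
This is less than the extrapolated value $3.311^2$ of \cite{LMS} for all
$c\ge\frac1{65}$. At $c=\frac13$ it gives $c_J<0.71$.

The bound is sharp. Take $N$ free chiral multiplets of equal charge, with
$J=N^{-1/2}\sum_i\bar\phi_i\phi_i$. Then $c=N/24$ and $c_J^2=4/N$, so \eqref{cJ}
is an equality. The gap assumptions hold, because every operator in $J\times J$
has twist two or twist at least four. This example also checks \eqref{exact}
independently. All exchanged dimensions are even integers, the remaining terms of
dimension four have $\eta=2$, and so the primed sum vanishes term by term.

The crossing relation of \cite{BYZ,LMS} cannot imply \eqref{cJ} for any $\Lambda$.
In that relation $V$ and the spin-two multiplet of dimension four both contribute
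just $g_{4,2}$. We may therefore take the correlator of one free chiral multiplet
and move any part of $c_V^2$ to the spin-two multiplet. The result is an exact
solution of that relation which satisfies both gap assumptions, has $c_J=2$, and
has any $c\ge\frac1{24}$. The new relation distinguishes the two contributions,
which have $\eta=-\frac12$ and $\eta=2$.

Finally, \eqref{cJ} can be stated in terms of anomalies. Let $F$ be the flavor
charge and $\tau=-3\Tr rF^2$. The two- and three-point functions of $J$ are
proportional to $\tau$ and $\Tr F^3$ \cite{Osborn,FIS}. Fixing the constant with a
free chiral multiplet, $J$ itself contributes $4(\Tr F^3)^2/\tau^3$ to $c_J^2$.
Under the two gap assumptions we thus have
\begin{equation}\label{anom}
24\,c\,(\Tr F^3)^2\le\tau^3\,.
\end{equation}
As an application, consider SQCD with $N_c=3$ and $N_f=5$, and let
$F=\mathrm{diag}(4,-1,-1,-1,-1)$ in $\mathrm{SU}(5)_{\rm L}$. Here $c=1.99$,
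$\tau=108$ and $\Tr F^3=180$, so the left side of \eqref{anom} is about $1.23$
times the right side. This OPE must therefore contain a long scalar multiplet below
dimension four or a long vector multiplet below dimension five.

\section{Discussion}

The correlator $\vev{JJJJ}$ obeys more constraints than were imposed in earlier
bootstrap studies, even if no OPE data are added. The extra relation \eqref{new}
separates the stress tensor from superconformal primaries with the same quantum
numbers. This is what allows an exact bound that is saturated by a physical
theory.

The condition on $\Delta_1$ is needed in our proof because $\omega$ changes sign
on vector multiplets at dimension five. We have not found a functional that
removes it. Relation \eqref{new} holds for any real scalar superconformal primary
and uses only standard conformal blocks. It can therefore be added to the mixed
systems of \cite{LMS}, provided that operators with different $\eta$ are kept
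separate. It would be interesting to learn whether this helps to isolate the
putative minimal SCFT studied there.

\appendix

\section{Construction of the functionals}\label{app:func}

We follow the contour method of \cite{Mazac,MP1}, with vector-valued kernels as in
\cite{GKP}. Let $X$ obey \eqref{ST}. Let $h(z)$ be real for $z>0$ and analytic
away from $(-\infty,0]$, and set
$f(z)=(1-z)^2\,\mathsf Sh(\frac z{z-1})$. We require that
\begin{equation}\label{cond}
\begin{gathered}
h(z)=O\big((1-z)^4\big)\ \text{ as }z\to1\,,\qquad f(z)=\mathsf Tf(1-z)\,,\\
h(z)+\mathsf Th(1-z)+\re f(z)=0\ \text{ for }0<z<1\,.
\end{gathered}
\end{equation}
The first condition gives $f=O(z^{-2})$ at infinity. With
$\mathcal F(z)=X(z)-\mathsf TX(1-z)$, define
\begin{equation}\label{Om}
\Omega=\int_{1/2}^1h\cdot\mathcal F\,dz
+\tfrac12\re\int_{1/2}^{1/2+i\infty}f\cdot\mathcal F\,dz\,.
\end{equation}

\paragraph{Action on a block.}
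On the vertical line $1-z=\bar z$, so the symmetry of $f$ turns the second term
of \eqref{Om} into $\re\int f\cdot X\,dz$. For large $\Delta$ we deform this
contour onto $(-\infty,\frac12]$. The last condition in \eqref{cond} then gives
\begin{equation}\label{Om2}
\Omega=\int_0^1h\cdot X\,dz-\re\int_{-\infty}^0f\cdot X\,dz
=(1-\cos\pi\Delta)\int_0^1h\cdot X\,dz\,,
\end{equation}
where the second step uses \eqref{ST}. The integrals in \eqref{Om} are analytic
for $\Delta>0$, so \eqref{Om2} extends there by continuation. The identity is the
limit $\Delta\to0$ with $\eta=\frac12\Delta$. Along this path $X=O(z^{-4})$
uniformly at small $z$, so the limit commutes with \eqref{Om}.

\paragraph{Convergence.}
We must check that \eqref{Om} commutes with the OPE sum \cite{QR}. In the variable
$\rho=z/(1+\sqrt{1-z})^2$ \cite{HR},
\begin{equation}
k_\Delta=(4\rho)^\Delta\,{}_2F_1\big(\tfrac12,\Delta;\Delta+\tfrac12;\rho^2\big)
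\end{equation}
has nonnegative coefficients, and $z\sqrt{1-z}\,\partial_z=\rho\,\partial_\rho$.
Crossing gives $\sum a\,k_\Delta=O((1-\rho)^{-8})$ as $\rho\to1$. For complex
$\rho$ it follows that
\begin{equation}
\sum a\,|k_\Delta|=O\big((1-|\rho|)^{-8}\big)\,,\qquad
\sum a\,\big(\Delta|k_\Delta|+|\rho\,\partial_\rho k_\Delta|\big)
=O\big((1-|\rho|)^{-9}\big)\,.
\end{equation}
Now $1-|\rho|$ is of order $(1-z)^{1/2}$ as $z\to1$, and of order $|z|^{-1/2}$ on
the vertical line. Since $|\eta|\le\Delta$, the sum $\sum a|\mathcal F|$ is
$O((1-z)^{-9/2})$ and $O(|z|^{1/2})$ in these two limits. These bounds are
integrable against $h$ and $f$. Dominated convergence gives $\sum a\,\Omega=0$.

\paragraph{The functional $\omega$.}
Take $X$ from \eqref{X} and
\begin{equation}
\begin{gathered}
h_u=p(z)\,,\qquad h_s=z^2p(1/z)\,,\qquad h_t=-h_s-h_u\,,\\
p(z)=\frac5{z^2}-\frac{12}z+5+4z-6z^2+4z^3+6(1-2z)\log z\,.
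\end{gathered}
\end{equation}
The function $p$ and its first three derivatives vanish at $z=1$. Next,
$f_s(z)=z^2p(1-1/z)=f_t(1-z)$ and $f_u=-f_s-f_t$, which is the second condition in
\eqref{cond}. The $t$ component of the third condition reads
\begin{equation}
p(z)+z^2p(1/z)=(1-z)^2\Big[p\big(\tfrac1{1-z}\big)+\re p\big(\tfrac z{z-1}\big)\Big]\,.
\end{equation}
It holds because both sides equal
\[
5z^{-2}-8z^{-1}-1+8z-z^2-8z^3+5z^4+6(1-z^2)\log z\,.
\]
The $s$ component is its image under $z\to1-z$, and the $u$ component is minus the
sum of the other two.

Integrating the terms with $k_\Delta'$ by parts gives
$\int_0^1h\cdot X\,dz=\vev{u_0-2\eta u_1}_\Delta$, with
\begin{equation}
u_0=-4zh_s-z^5\partial_z\big[z^{-4}(1-z)(h_u-h_t)\big]\,,\qquad
u_1=h_u-zh_s-(1-z)h_t\,.
\end{equation}
These are \eqref{u0} and \eqref{u1}. We set $\omega=2\Omega/\pi^2$.

\paragraph{The functional $\alpha$.}
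Take $X=k_\Delta/z^4$ and $h=u_\alpha/z$. The first condition in \eqref{cond}
follows from \eqref{series} below, and the second from $h(z)=z^2h(1/z)$. The third
is checked by substitution. The logarithms cancel because the coefficient of
$\log z$ in $h$ is odd under $z\to1-z$ and under
$q(z)\mapsto(1-z)^2q(\frac z{z-1})$. The rational part of $h$ satisfies the
condition by itself. We set $\alpha=2\Omega/\pi^2$.

\section{Proof of positivity}\label{app:pos}

Here we prove \eqref{pos}. By continuity we may take $d=\Delta-4>0$ and
$\Delta\ne6$. We write $\lambda=\min(d,1)$, and $(x)_n$ denotes the rising
factorial.

\paragraph{Bounding $u_\alpha$.}
Let $y=\big(\frac{1-z}{1+z}\big)^2$ and
$L(y)=\sum_{k\ge0}\frac{y^k}{2k+1}=-\frac{1+z}{2(1-z)}\log z$. Then
\begin{align}
\frac{16\,u_\alpha}{(1+z)^4}&=(27y^2+6y-1)L(y)+1-\tfrac{17}3y+2y^2\nonumber\\
&=\tfrac{154}5y^2+\sum_{k\ge3}\Big(\frac{27}{2k-3}+\frac6{2k-1}-\frac1{2k+1}\Big)y^k\,.
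\label{series}
\end{align}
The coefficient of $y^k$ lies between $0$ and $32/(2k-3)$ for every $k\ge2$. The
series is thus at most $32y^2L(y)$, and
\begin{equation}\label{ubar}
0\le u_\alpha\le\bar u\equiv-(1-z)^3(1+z)\log z\,.
\end{equation}
In particular $\alpha\ge0$.

\paragraph{Removing the pole at $\Delta=6$.}
The operator $\mathcal D=z^2\partial_z(1-z)\partial_z$ is symmetric with respect
to $dz/z^2$, and $\mathcal Dk_\Delta=\Delta(\Delta-1)k_\Delta$. Define
$u_2=z^3(\mathcal D-30)z^{-3}u_1$ and $u_3=u_0-6u_1-\frac19u_2$. Explicitly,
\begin{align}
u_2&=172-366z+438z^2+211z^3-750z^4+255z^5+40z^6\nonumber\\
&\qquad-18(12-18z-32z^2+19z^3)\log z\,,\\
u_3&=\tfrac29\big(4-6z+24z^2+7z^3-84z^4+75z^5-20z^6\big)+4z^2(2-z)\log z\,.
\end{align}
Integration by parts gives
$\vev{u_2}_\Delta=(\Delta-6)(\Delta+5)\vev{u_1}_\Delta$. Therefore
\begin{equation}\label{split}
\vev{u_0-2\eta u_1}_\Delta=\vev{u_3}_\Delta
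+\frac{d}{9(d+9)}\vev{u_2}_\Delta
+\frac{\Delta-2\eta}{(\Delta-6)(\Delta+5)}\vev{u_2}_\Delta\,.
\end{equation}
All the integrals on the right converge for $d>0$.

\paragraph{Expanding the block.}
Write $k_\Delta=\sum_{n\ge0}c_nz^{\Delta+n}$, where
$c_n=(\Delta)_n^2/\big(n!\,(2\Delta)_n\big)>0$. Then
$\vev u_\Delta=\sum_nc_n\,m(x)$, with $x=d+n$ and
$m(x)=\int_0^1z^{x-1}u\,dz$. For $u_2$, $u_3$ and $\bar u$ these moments are
\begin{equation}
m_2=\frac{36N_2}{(x)_4(x)_7}\,,\qquad
m_3=\frac{4x(x+1)N_3}{(x)_4(x)_7}\,,\qquad
\bar m=\frac{24(x+2)(2x^2+8x+3)}{[x(x+1)(x+3)(x+4)]^2}\,,
\end{equation}
with
\begin{align}
N_2&=715x^6+10582x^5+59059x^4+158444x^3+212836x^2+131664x+25920\,,\\
N_3&=-22x^4-66x^3+308x^2+1232x+960\,.
\end{align}
Since $N_2>0$, we have $\vev{u_2}_\Delta>0$. The last term of \eqref{split}
vanishes in class (a) of \eqref{classes} and is nonnegative in class (b). Also
$d/(d+9)\ge\lambda/10$. In view of \eqref{ubar}, it remains to show that
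\begin{equation}\label{goal}
\sum_nc_n\Big[m_3+\lambda\big(\tfrac1{90}m_2-\tfrac{16}5\bar m\big)\Big]
=\frac25\sum_nc_n\,\frac{A(x)+\lambda B(x)}{(x)_5(x)_7}\ \ge0\,,
\end{equation}
where
\begin{align}
A&=-220x^7-1760x^6-1100x^5+25080x^4+83520x^3+97280x^2+38400x\,,\\
B&=331x^7+5378x^6+33227x^5+96120x^4+120852x^3+18400x^2\nonumber\\
&\qquad-74112x-34560\,.
\end{align}

\paragraph{The case $d\ge1$.}
Here $\lambda=1$ and $x\ge1$. The polynomial
\begin{equation}
\begin{split}
A+B={}&111x^7+3618x^6+32127x^5+121200x^4+204372x^3\\
&+115680x^2-35712x-34560
\end{split}
\end{equation}
is positive, because its $x^2$ term exceeds the two negative terms together.

\paragraph{The case $0<d<1$.}
Here $\lambda=d$. We first add a sum that vanishes. Let
$t_n=c_n[x(x+7)-d(d+7)]/(x)_4$. The bracket equals $n(2\Delta+n-1)$, so the
recursion for $c_n$ gives $t_{n+1}=c_n\,x(x+4)/(x)_4$. Since $t_0=0$ and
$t_n\to0$,
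\begin{equation}
0=\sum_n(t_n-t_{n+1})=\sum_nc_n\,\frac{3x-d(d+7)}{(x)_4}\,.
\end{equation}
We may thus add $(x+4)(x)_7\,[3x-d(d+7)]$ to the numerator in \eqref{goal}. As
$d(d+7)\le8d$, the new numerator is at least $P_0+dP_1$, where
\begin{align}
P_0&=A+3x(x+4)(x)_7\nonumber\\
&=3x^9+75x^8+557x^7+2545x^6+12592x^5+49860x^4\nonumber\\
&\qquad+106848x^3+105920x^2+38400x\,,\\
P_1&=B-8(x+4)(x)_7\nonumber\\
&=-8x^8+131x^7+3306x^6+21747x^5+59608x^4+54772x^3\nonumber\\
&\qquad-43808x^2-97152x-34560\,.
\end{align}
Because $d<1$, the term $-8dx^8$ is outweighed by $75x^8$. Because $d\le x$, the
last three terms of $dP_1$ are outweighed, one by one, by the last three terms of
$P_0$. All other terms are positive. This proves \eqref{goal}, and with it
\eqref{pos}.

\end{document}
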